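\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algpseudocode}
\algtext*{EndWhile}\algtext*{EndIf}\algtext*{EndLoop}\algtext*{EndFunction}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Img}{\op{Im}}
\newcommand{\pre}{\op{pre}}
\newcommand{\proj}{\op{proj}}
\newcommand{\lend}{{\vdash}}

\title{Determinization of Büchi Automata:\\ Avoiding the Factorial Blow-up by Looking Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinizing a Büchi automaton with $n$ states requires $2^{\Theta(n\log n)}$ states, whereas $2^n$ states suffice on finite words. We show that this gap disappears when the deterministic automaton may reread its input: every nondeterministic Büchi automaton with $n$ states has an equivalent deterministic two-way parity automaton with $2^{\mc O(n)}$ states and $2n+1$ priorities. The same bound on the number of states holds for nondeterministic Rabin, Streett and Muller automata, whose one-way determinization can be doubly exponential. The construction stores neither a tree nor an ordering of states. It uses a constant number of sets, and recovers what it needs from the past by a procedure that returns to its starting position without marking it. We also prove a lower bound of $2^n-2$ states over three letters, so the cost of two-way determinization is $2^{\Theta(n)}$ for all these types of automata.
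\end{abstract}

\section{Introduction}

Büchi automata \cite{Buchi} recognize the $\omega$-regular languages and are the standard representation of properties of non-terminating computations. On finite words, nondeterminism is removed by keeping the set of reachable states. On infinite words this set does not determine acceptance, and a central question of the theory has been how much more a deterministic automaton has to remember.

McNaughton \cite{McNaughton} showed that finite memory suffices, and Safra \cite{Safra} that $2^{\mc O(n\log n)}$ states suffice for a Büchi automaton with $n$ states. Variants of Safra's construction produce parity automata with $\mc O(n!^2)$ states \cite{Piterman,Schewe}. A second family of constructions goes back to Muller and Schupp \cite{MS,KW}. Löding and Pirogov \cite{LP} showed that both families operate on the same data: an ordered tuple of disjoint sets of states, together with a ranking of these sets by age. The two orderings account for the factor $\log n$ in the exponent.

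This factor is unavoidable for ordinary automata. The first factorial lower bounds are due to Michel \cite{Michel} and Löding \cite{Loding}, and were improved by Yan \cite{Yan}. The bounds are now exact for Rabin acceptance \cite{CZ} and tight up to a constant factor for parity acceptance \cite{SV}. Richer input automata are more expensive still. The cost is $2^{\Theta(n^2\log n)}$ for Streett automata and $2^{\Theta(nk\log n)}$ for Rabin automata with $k$ pairs. It becomes doubly exponential for exponentially many pairs, and hence for Muller automata \cite{CZL,CaiZhang}.

All these lower bounds use that a letter is gone once it has been read. They leave open whether the orderings are needed for deciding acceptance deterministically, or only for summarizing an input that is no longer available. The model that separates the two issues is the deterministic \emph{two-way} automaton, which can move back over its input but cannot write. On infinite words such automata recognize only $\omega$-regular languages \cite{Pecuchet,Vardi}, and they underlie recent work on transducers \cite{CD,DGGGK}. On finite words they do not escape the exponential cost of the subset construction: this question of Sakoda and Sipser \cite{SS} was recently settled in \cite{OpenAI}. For Büchi automata, we know of no earlier two-way construction that improves on the one-way bounds.

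A small example shows why rereading can help. To evaluate a Muller condition on $k$ letters, a one-way parity automaton keeps the order of their latest appearances \cite{GH}. A two-way automaton that reads a letter $a$ can instead walk back to the previous $a$, collect the letters on the way, and walk forward to the next $a$. The largest set collected infinitely often is the set of recurring letters, so $\mc O(k2^k)$ states suffice. Here both ends of the inspected factor are visible in the input. For a Büchi automaton, the relevant factors are determined by the paths through them, and a finite automaton that walks back too far cannot find its starting position again. Solving this problem is the main step of the paper. We obtain the following results.

\begin{itemize}
\item Every Büchi automaton with $n$ states has an equivalent deterministic two-way parity automaton with $2^{\mc O(n)}$ states and $2n+1$ priorities (Theorem~\ref{thm:main}). This automaton works online: it finishes processing each letter before it looks at the next one.
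\item The bound of $2^{\mc O(n)}$ states holds for every acceptance condition on states, including Rabin, Streett and Muller conditions of any size (Corollary~\ref{cor:muller}).
\item At least $2^n-2$ states are necessary for Büchi automata over three letters, and the translation from LTL remains doubly exponential (Theorem~\ref{thm:lower}).
\end{itemize}

Several ingredients are classical. We analyze infinite words by Ramsey factorizations, as Büchi did, and by following runs until they merge, as McNaughton did. The use of algebraic invariants of suffixes for determinization is described in \cite{Colcombet}, and the structure of idempotent relations is well known (see, e.g., \cite{Jecker}). The idea of recognizing a position as the place where two computations merge is due to Hopcroft and Ullman \cite{HU}. They use it to recover the state of a given deterministic automaton, which for a Safra automaton would cost factorially many states again. We work directly with the transition relations, and combine forward images with largest preimages.

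Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:windows} expresses acceptance by priorities of factors of the input, and Section~\ref{sec:look} shows how to inspect these factors. The two parts are combined in Section~\ref{sec:construction} and extended to other acceptance conditions in Section~\ref{sec:other}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:discussion} discusses what remains open. The longer proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

For $w=w(0)w(1)\cdots\in\Sigma^\omega$ and $i\le j$, the \emph{window} $w[i,j)$ is the word $w(i)\cdots w(j-1)$. \emph{Time} $t$ is the boundary between the letters $w(t-1)$ and $w(t)$.

A \emph{nondeterministic Büchi automaton} (NBA) $\mc A=(Q,\Sigma,\Delta,Q_0,F)$ has transitions $\Delta\subseteq Q\times\Sigma\times Q$, initial states $Q_0$, and accepting states $F$. A transition is \emph{accepting} if its target is in $F$. The language $L(\mc A)$ consists of the words that label a path from $Q_0$ with infinitely many accepting transitions. We put $n:=|Q|\geq 1$, write $\Delta(S,u)$ for the set of states reachable from $S$ on $u$, and let $R_t:=\Delta(Q_0,w[0,t))$ when $w$ is understood.

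A \emph{deterministic two-way parity automaton} (2DPA) has a finite set $P$ of states, an initial state, and a transition function $P\times(\Sigma\cup\{\lend\})\to P\times\{-1,0,1\}$. Each transition carries a natural number, its \emph{priority}. The automaton runs on $\lend w$, starts on $w(0)$, and never moves left from the end marker $w(-1):=\lend$. It accepts if the least priority taken infinitely often is even. One may additionally require that the head tends to infinity; all our results hold under both conventions.

We describe 2DPAs as programs with finite registers and a head that is located at some time $t$. An instruction may inspect one of the two adjacent letters, update the registers as a function of this letter and their contents, and move the head by one step. Letters and times are never stored. A fixed program with $r$ bits in its registers is a 2DPA with $\mc O(2^r)$ states.

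Suppose that every letter is assigned a binary relation on a finite set $V$, and extend this assignment to words by composition. The end marker gets the empty relation. For $C\subseteq V$ we write $C\cdot u$ for the set of $u$-successors of $C$, and we let
\[
\pre_u(C):=\{p\mid \{p\}\cdot u\cap C\neq\emptyset\},\qquad C/u:=\{p\mid \{p\}\cdot u\subseteq C\}.
\]
Both sets can be computed letter by letter from right to left; in particular $C/(uv)=(C/v)/u$. The set $C/u$ is the largest $D$ with $D\cdot u\subseteq C$. This has two consequences:
\begin{align}
&C=D\cdot u\text{ for some }D\quad\Longleftrightarrow\quad (C/u)\cdot u=C,\label{eq:image}\\
&D=C/(uv)\quad\Longrightarrow\quad (D\cdot u)/u=D.\label{eq:closed}
\end{align}
For \eqref{eq:closed}, note that $D\cdot u\subseteq C/v$ gives $D\subseteq(D\cdot u)/u\subseteq(C/v)/u=D$.

\section{From Windows to Priorities}\label{sec:windows}

We follow all sets of states from all starting times. Some of these sets eventually merge, and others remain distinct forever. It turns out that the latter determine acceptance. An automaton cannot know which sets they are, but each merge provides a guess: take the sets that have existed for at least as long as the younger of the two merging ones. We show that this guess eventually contains the right answer, and equals it infinitely often.

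\subsection{Collisions and their views}

A \emph{system} consists of a finite set $V$ of \emph{points} and $\ell\geq1$ \emph{layers}, each of which assigns a relation on $V$ to every letter. A \emph{label} is a subset of $V$ tagged with a layer, and $X$ denotes the set of labels. A word maps a label to its set of successors in the same layer. Until Section~\ref{sec:other} we need only one layer, so that labels are just sets.

Fix $w\in\Sigma^\omega$, and let $\Img(i,j):=\{x\cdot w[i,j)\mid x\in X\}$. Then $\Img(j,j)=X$, and $\Img(i,j)\subseteq\Img(i',j)$ for $i\le i'\le j$.

\begin{definition}
A \emph{collision} at time $j$ is a pair of labels $x\neq y$ with $x\cdot w(j)=y\cdot w(j)$. Its \emph{origin} is the least $i\geq0$ with $x,y\in\Img(i,j)$. Its \emph{view} is $\Img(i,j+1)$, where $i$ is the origin.
\end{definition}

\begin{lemma}\label{lem:stable}
Assume that no letter acts injectively on $X$. There are times $i_0<j_0$ such that the families $G_j:=\Img(i_0,j)$ have the following properties.
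\begin{enumerate}
\item[(a)] For $j\geq j_0$, the letter $w(j)$ maps $G_j$ bijectively onto $G_{j+1}$.
\item[(b)] For every $i\geq i_0$, we have $\Img(i,j)=G_j$ for all large $j$.
\item[(c)] The view of every collision at a time $j\geq j_0$ contains $G_{j+1}$. For infinitely many $j$, some collision at time $j$ has the view $G_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $i$, the number $|\Img(i,j)|$ does not increase with $j$. Its limit does not decrease with $i$, so it has a constant value $\rho<|X|$ from some $i_0$ on. Choose $j_0>i_0$ with $|G_{j_0}|=\rho$. This gives (a), and also (b), since $G_j\subseteq\Img(i,j)$.

By (a), the labels of a collision at a time $j\geq j_0$ are not both in $G_j$. Its origin is therefore greater than $i_0$, and its view contains $G_{j+1}$. Now take any $i\geq j_0$, and let $j\geq i$ be least with $\Img(i,j+1)=G_{j+1}$. Then $|\Img(i,j)|>\rho$: for $j>i$ by minimality, and for $j=i$ because $|X|>\rho$. So two labels in $\Img(i,j)$ collide at time $j$. Their origin is at most $i$, so their view is contained in $G_{j+1}$, and hence equal to it.
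\end{proof}

\subsection{The priority of a view}

The system of an NBA $\mc A$ has the points $V:=Q\times\{0,1\}$ and one layer. Every transition $(p,a,q)$ contributes the $a$-edges
\[
(p,0)\to(q,0),\qquad(p,1)\to(q,0),\qquad(p,1)\to(q,1),
\]
and an accepting transition also contributes $(p,0)\to(q,1)$. By induction on the length of $u\in\Sigma^+$, the point $(q,\beta)$ is a $u$-successor of $(p,\alpha)$ if and only if $\mc A$ has a path from $p$ to $q$ on $u$ that, in case $(\alpha,\beta)=(0,1)$, contains an accepting transition.

For $S\subseteq Q$ let $\widehat S:=S\times\{0,1\}$, and for $C\subseteq V$ let $\proj(C)$ be its projection to $Q$. Then
\begin{equation}\label{eq:proj}
\proj(C\cdot u)=\Delta(\proj(C),u)\qquad\text{and}\qquad\widehat S\cdot u=\widehat{\Delta(S,u)}.
\end{equation}
Every letter maps $\{(p,1)\}$ and $\widehat{\{p\}}$ to the same set, so Lemma~\ref{lem:stable} applies.

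The \emph{height} of a family of sets is the largest $r$ for which it contains a chain $C_0\subsetneq\dots\subsetneq C_r$. For a family $G\subseteq X$ with $\emptyset\in G$ and a set $R\subseteq Q$, let
\begin{align*}
h_1(G,R)&:=\text{the height of }\{\widehat S\in G\mid S\subseteq R\},\\
h_2(G,R)&:=\text{the height of }\{C\in G\mid C\subseteq\widehat R\}.
\end{align*}
Intuitively, $h_1$ counts the strongly connected components that persist in the long run. Such a component contributes two steps to $h_2$, unless an accepting cycle connects its two copies. We therefore define the \emph{priority}
\[
\pi(G,R):=\begin{cases}2h_1(G,R)&\text{if }h_2(G,R)<2h_1(G,R),\\2h_1(G,R)+1&\text{otherwise.}\end{cases}
\]
It lies in $\{1,\dots,2n+1\}$.

For an example, consider the usual NBA for the words with finitely many $b$. Its initial state $p$ loops on $a$ and $b$ and has an $a$-transition to the accepting state $q$, which loops on $a$. Let $R=\{p,q\}$. The images under a window $a\cdots a$ form the chain
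\[
\emptyset\ \subsetneq\ \widehat{\{q\}}\ \subsetneq\ \widehat{\{q\}}\cup\{(p,0)\}\ \subsetneq\ \widehat{\{p,q\}}.
\]
Thus $h_1=2$ and $h_2=3$, and the priority is $4$. For the window $ba$, the set $\widehat{\{q\}}$ is missing. Then $h_1=1$ and $h_2=2$, and the priority is $3$.

\begin{lemma}\label{lem:priority}
Let $j_0$ and $G_j$ be as in Lemma~\ref{lem:stable}. There is a number $p^*$, which is even if and only if $w\in L(\mc A)$, such that for all $j\geq j_0$ we have $\pi(G_j,R_j)=p^*$, and $\pi(G,R_j)\geq p^*$ whenever $G_j\subseteq G\subseteq X$.
\end{lemma}

The proof is in Appendix~\ref{app:priority}. By Lemmas~\ref{lem:stable} and~\ref{lem:priority}, it suffices to emit the priority of the view of every collision.

\section{Looking Back and Returning}\label{sec:look}

A view is too large to be stored. We show that a two-way automaton can test membership in it.

Let $(x,y)$ be a collision at time $j$. Both labels belong to the same layer. We work on two disjoint copies of $V$, with the relations of this layer on each, and let $E$ consist of $x$ in the first copy and $y$ in the second. For $-1\le t\le j$ put
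\[
E_t:=E/w[t,j),
\]
and call $t$ \emph{alive} if $E_t\cdot w[t,j)=E$. By \eqref{eq:image}, the alive times are exactly those from the origin up to $j$. Time $-1$ is not alive, because $E\neq\emptyset$ and the end marker has the empty relation.

From an alive time $t$ it is easy to return to $j$: we move $E_t$ forward until the next letter would make its two halves equal. The difficulty is to recognize the origin before walking past it. Let $b$ be the letter to the left of time $t$, and let $D':=(E_t/b)\cdot b\subseteq E_t$. If $D'=E_t$, then $t-1$ is alive. Otherwise, $t-1$ is alive if and only if $D'$ and $E_t$ have the same image at time $j$. We test this by moving both sets forward, and we stop one step before they merge, or at time $j$. At that moment there is still a point $q$ in their difference. It has an ancestor in $E_t$ but none in $E_{t-1}$, so following its ancestors leads back to time $t$. By \eqref{eq:closed}, the return also restores $E_t$. No stack of pending tests is needed.

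In the following procedures, $b$ always denotes the letter to the left of the head and $a$ the letter to its right. The registers $D,D',K$ hold subsets of the two copies of $V$. We say that $D$ \emph{collapses} if the two halves of $D\cdot a$ are equal.

\medskip
\begin{algorithmic}
\Function{rewind}{$q$}
  \State $K:=\{q\}$
  \While{$(D/b)\cap\pre_b(K)\neq\emptyset$}
    \State $D:=D/b$;\quad $K:=\pre_b(K)$;\quad move left
  \EndWhile
\EndFunction
\Statex
\Function{locate}{$x,y$}\Comment{called at time $j$}
  \State $D:=E$
  \Loop\Comment{the current time $t$ is alive and $D=E_t$}
    \State $D':=(D/b)\cdot b$
    \If{$D'\neq D$}
      \While{$D$ does not collapse and $D\cdot a\neq D'\cdot a$}
        \State $D:=D\cdot a$;\quad $D':=D'\cdot a$;\quad move right
      \EndWhile
      \State $q:=$ the first point of $D\setminus D'$, in some fixed order
      \If{$D$ collapses} \Return $q$ \EndIf
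      \State \Call{rewind}{$q$}
    \EndIf
    \State $D:=D/b$;\quad move left
  \EndLoop
\EndFunction
\end{algorithmic}
\medskip

The procedure \textsc{locate} ends at time $j$ with $D=E$, and the returned point $q$ serves as a name for the origin. To test whether a label $z$ belongs to the view, we use one more register $Z$, which is updated in the layer of $z$:
\begin{enumerate}
\item Let $q:=\textsc{locate}(x,y)$ and $Z:=z/a$.
\item Run $\textsc{rewind}(q)$, and replace $Z$ by $Z/b$ at every move.
\item While $D$ does not collapse, replace $D$ by $D\cdot a$ and $Z$ by $Z\cdot a$, and move right.
\item Answer yes if and only if $Z\cdot a=z$.
\end{enumerate}

\begin{lemma}\label{lem:member}
Started at time $j$ with a collision $(x,y)$ and a label $z$, this test terminates at time $j$ and decides whether $z$ belongs to the view of the collision. It inspects no letter beyond $w(j)$, and uses $\mc O(|V|+\log\ell)$ bits.
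\end{lemma}

The proof is in Appendix~\ref{app:member}.

\section{The Two-Way Construction}\label{sec:construction}

It remains to compute heights from membership tests. Storing a chain would take $\Theta(n\log n)$ bits. We avoid this by the correspondence between chains and triangular submatrices (cf.\ \cite{IR}).

\begin{lemma}\label{lem:height}
Let $\mc F\subseteq2^V$ contain $\emptyset$ and be closed under union. Its height can be computed with $\mc O(|V|)$ bits, given a test for membership in $\mc F$.
\end{lemma}

\begin{proof}
Call $Y\subseteq V$ \emph{peelable} if it has an enumeration $y_1,\dots,y_r$ for which there are sets $C_l\in\mc F$ with $C_l\cap\{y_l,\dots,y_r\}=\{y_l\}$. In this case the unions $C_1\cup\dots\cup C_l$ for $0\le l\le r$ form a strictly increasing chain in $\mc F$. Conversely, a chain $C_0\subsetneq\dots\subsetneq C_r$ yields a peelable set by choosing $y_l\in C_l\setminus C_{l-1}$. So the height is the largest size of a peelable set.

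Subsets of peelable sets are peelable. Hence $Y$ is peelable if and only if the following loop empties it: while some $C\in\mc F$ meets $Y$ in exactly one point, remove that point from $Y$. We run this loop for every $Y\subseteq V$, enumerating the sets $C$ as needed. This takes three sets and two counters.
\end{proof}

The 2DPA $\mc B$ for an NBA $\mc A$ keeps a register $R$, which is initially $Q_0$. When it first reaches time $j$, it proceeds as follows.
\begin{enumerate}
\item It replaces $R$ by $\Delta(R,w(j))=R_{j+1}$.
\item It enumerates the collisions at time $j$. For each of them, with view $G$, it computes $\pi(G,R)$ and takes one transition with this priority.
\item It moves to time $j+1$.
\end{enumerate}
All other transitions have priority $2n+1$. The two families that define $h_1$ and $h_2$ contain $\emptyset$ and are closed under union, so step~2 can be carried out by Lemmas~\ref{lem:member} and~\ref{lem:height}.

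\begin{theorem}\label{thm:main}
For every NBA $\mc A$ with $n$ states, the 2DPA $\mc B$ recognizes $L(\mc A)$, has $2^{\mc O(n)}$ states, and uses only the priorities $1,\dots,2n+1$. On every input its head tends to infinity.
\end{theorem}

\begin{proof}
The program has a constant number of registers, each of $\mc O(n)$ bits, regardless of the alphabet. All calls terminate, so the head reaches every time. It cannot visit a position twice in the same state, since it would then loop. Hence it tends to infinity.

By Lemmas~\ref{lem:stable}(c) and~\ref{lem:priority}, all priorities emitted from time $j_0$ on are at least $p^*$, and $p^*$ is emitted infinitely often. So $\mc B$ accepts $w$ if and only if $p^*$ is even, that is, if and only if $w\in L(\mc A)$.
\end{proof}

\section{Other Acceptance Conditions}\label{sec:other}

Translating a richer automaton into an NBA first would multiply its number of states, and thus the exponent. We use layers instead. The membership test involves only two layers at a time, so their number enters the bound polynomially.

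A \emph{clause} is a tuple $(N;Y_1,\dots,Y_g)$ of sets of transitions with $g\geq1$. A run satisfies it if it uses $N$ finitely often and every $Y_l$ infinitely often. A \emph{generalized Rabin automaton} accepts by a disjunction of clauses. Its \emph{index} $\ell$ is the sum of the numbers $g$ over all clauses.

The system of such an automaton has the points $Q\times\{0,1\}$ and one layer for each $Y_l$ of each clause. The layer is defined as in Section~\ref{sec:windows}, after deleting the transitions in $N$ and declaring the remaining ones in $Y_l$ accepting. Call a pair $(G,R)$ \emph{successful} if there are a clause and a non-empty set $S\subseteq R$ such that, in every layer of this clause, $\widehat S$ belongs to $G$ and is the only member of $G$ with projection $S$. This resembles the breakpoint condition of \cite{CY}: all of $S$ can be reached through accepting transitions.

We modify the automaton of Section~\ref{sec:construction}. For a view $G$, it emits $2|G|$ if $(G,R)$ is successful and $2|G|+1$ otherwise. All other transitions have priority $2|X|+1$.

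\begin{theorem}\label{thm:general}
Every nondeterministic generalized Rabin automaton with $n$ states and index $\ell\geq 1$ has an equivalent 2DPA with $(\ell\,2^n)^{\mc O(1)}$ states.
\end{theorem}

The proof is in Appendix~\ref{app:general}.

\begin{corollary}\label{cor:muller}
Every nondeterministic Muller, Rabin, Streett or parity automaton with $n$ states and acceptance on states has an equivalent 2DPA with $2^{\mc O(n)}$ states. For an arbitrary Muller (Emerson--Lei) condition on $c$ colors of transitions, $2^{\mc O(n+c)}$ states suffice.
\end{corollary}

\begin{proof}
Each accepting set of colors gives a clause that forbids the other colors and requires each of its own. If the set is empty, the clause requires $\Delta$ instead. The index is at most $(c+1)2^c$. For acceptance on states, color every transition by its target, so that $c=n$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

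A deterministic automaton that does not loop can return to a given prefix only boundedly often. An input can use up these returns, and afterwards everything that matters about the prefix has to be in the state. The following crossing argument makes this precise.

\begin{lemma}\label{lem:exhaust}
Let $L\subseteq\Sigma^\omega$, $\Gamma\subseteq\Sigma$, and $u_1,\dots,u_m\in\Sigma^*$. Suppose that for every $v\in\Gamma^*$ the languages $\{z\in\Gamma^\omega\mid u_kvz\in L\}$, for $1\le k\le m$, are pairwise distinct, and that none of them is $\emptyset$ or $\Gamma^\omega$. Then every 2DPA for $L$ has at least $m$ states.
\end{lemma}

\begin{proof}
Let the automaton have $s$ states. For every $k$ and $v\in\Gamma^*$, its head eventually leaves the prefix $\lend u_kv$ to the right, since otherwise acceptance would not depend on the continuation. Let $c_k(v)$ count the moves from $v$ back into $\lend u_k$ before this first exit. No two of these moves end in the same state, so $c_k(v)\le s$. Moreover, $c_k(v)\le c_k(vv')$ for all $v'\in\Gamma^*$.

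Choose $v$ such that $\sum_kc_k(v)$ is maximal, and let $p_k$ be the state at the first exit from $\lend u_kv$. For $z\in\Gamma^\omega$, the run on $u_kvz$ never returns to $\lend u_k$ after this exit. Otherwise a sufficiently long prefix $v'$ of $z$ would satisfy $c_k(vv')>c_k(v)$, contradicting the choice of $v$. Acceptance of $u_kvz$ thus depends only on $p_k$, $v$ and $z$. Hence $p_1,\dots,p_m$ are pairwise distinct.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\geq3$ there are
\begin{enumerate}
\item[(a)] an NBA with $n$ states over three letters for which every equivalent 2DPA has at least $2^n-2$ states, and
\item[(b)] an LTL formula of length $\mc O(n)$ for which every equivalent 2DPA has at least $2^{2^n}-2$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Q=Q_0=\{1,\dots,n\}$ and $F=\{1\}$. The letter $\sigma$ acts as the cycle $(1\,2\,\cdots\,n)$, and $\tau$ as the transposition $(2\,3)$. The third letter has no transition from state $1$ and fixes all other states. The letters in $\Gamma:=\{\sigma,\tau\}$ generate all permutations of $Q$. So for each non-empty $T\subsetneq Q$ there is a word $u_T$ with $\Delta(Q,u_T)=T$. For any $v\in\Gamma^*$, the sets $\Delta(T,v)$ are pairwise distinct, non-empty, proper subsets of $Q$. Let $z_q\in\Gamma^\omega$ consist of a word that moves $q$ to $1$, followed by $\tau^\omega$. Then $u_Tvz_q$ is accepted if and only if $q\in\Delta(T,v)$, and Lemma~\ref{lem:exhaust} applies.

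(b) Over the propositions $p_1,\dots,p_n,\#$, take the formula
\[
\neg\#\ \mathbf U\ \Bigl(\neg\#\wedge\bigwedge_{i=1}^n(p_i\leftrightarrow\mathbf{GF}p_i)\Bigr),
\]
and let $\Gamma:=2^{\{p_1,\dots,p_n\}}$. For non-empty $T\subsetneq\Gamma$, let $u_T$ list the letters of $T$ and end with $\{\#\}$. For $v\in\Gamma^*$ and $z\in\Gamma^\omega$, the word $u_Tvz$ satisfies the formula if and only if the set of propositions that hold infinitely often in $z$ belongs to $T$. Again Lemma~\ref{lem:exhaust} applies.
\end{proof}

\section{Discussion and Conclusion}\label{sec:discussion}

Two-way determinization costs $2^{\Theta(n)}$ states for Büchi, parity, Rabin, Streett and Muller automata alike. The additional cost of determinization on infinite words, and its dependence on the acceptance condition, thus come from reading the input only once. With a read-only record of the input, a deterministic machine needs $\Theta(n)$ bits of working memory, which is the order needed for the set of reachable states alone. Since each position is visited at most once per state, the first $j$ letters are processed in $2^{\mc O(n)}\cdot j$ steps.

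The result has limits. By Theorem~\ref{thm:lower}(b) and the linear translation of LTL into alternating automata, it does not extend to alternating input automata. It also does not give smaller games for synthesis, because the usual product with an arena requires a one-way automaton.

We have not optimized the constant in the exponent, and the exact base is open. Our automaton may also visit a position exponentially often. It would be interesting to know whether polynomially many visits suffice with $\mc O(n)$ bits. More generally, one can ask for the trade-off between memory and rereading, of which the one-way constructions and ours are the two ends.

\appendix

\section{Correctness proof for the priorities}\label{app:priority}

We first compute the height for an idempotent relation $e$ on a finite set, that is, a relation with $e\circ e=e$. Such a relation is transitive, and its images $C\cdot e$ are exactly its \emph{fixed sets}, the sets with $C\cdot e=C$. A point $p$ is \emph{recurrent} if $p\mathrel{e}p$. Being related in both directions is an equivalence on the recurrent points, and we call its classes the \emph{components} of $e$.

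\begin{lemma}\label{lem:idem}
The height of the family of fixed sets of $e$ is the number of components of $e$.
\end{lemma}

\begin{proof}
A fixed set $C$ contains every component that it meets. Each $q\in C$ has a predecessor in $C$. Following predecessors until a point repeats shows that $q$ is a successor of a recurrent point of $C$. So $C$ is determined by the components it contains, and every strict inclusion between fixed sets adds a component. This gives the upper bound.

For the lower bound, list the components as $K_1,\dots,K_r$ such that no edge leads from a component to a later one. The fixed set $(K_1\cup\dots\cup K_l)\cdot e$ contains $K_1,\dots,K_l$ and no other component. For $0\le l\le r$, these sets form a strictly increasing chain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:priority}]
The proof has three steps.

\textbf{1. The two heights are constant from $j_0$ on.} For $j\geq j_0$, the map $C\mapsto C\cdot w(j)$ is a bijection from $G_j$ to $G_{j+1}$ that preserves unions. Since $C\subseteq C'$ means $C\cup C'=C'$, it is an isomorphism for inclusion. By \eqref{eq:proj}, the members of $G_j$ of the form $\widehat S$ are exactly the sets $\widehat A\cdot w[i_0,j)$ with $A\subseteq Q$. So the isomorphism maps these members onto the corresponding members of $G_{j+1}$. One of them is $\widehat{R_j}$, and it is mapped to $\widehat{R_{j+1}}$. Hence $h_1(G_j,R_j)$ and $h_2(G_j,R_j)$ have constant values $h_1^*$ and $h_2^*$. Let $p^*$ be the resulting priority.

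\textbf{2. The priority $p^*$ is even if and only if $w$ is accepted.} By Ramsey's theorem there are times $j_0\le t_0<t_1<\cdots$ such that all windows $w[t_k,t_m)$ with $k<m$ induce the same relation $e$ on $V$. This relation is idempotent, and so is the relation $e_0$ that these windows induce on $Q$. All $R_{t_m}$ with $m\geq1$ are equal to one set $R$, and $R\cdot e_0=R$. Therefore $e_0$ and $e$ restrict to idempotent relations on $R$ and $\widehat R$.

By Lemma~\ref{lem:stable}(b), for large $m$ the family $G_{t_m}=\Img(t_0,t_m)$ consists of the fixed sets of $e$. The set $\widehat S$ is fixed by $e$ if and only if $S$ is fixed by $e_0$. By Lemma~\ref{lem:idem}, $h_1^*$ is the number of components of $e_0$ in $R$, and $h_2^*$ is the number of components of $e$ in $\widehat R$.

A point $(p,\alpha)$ is recurrent for $e$ if and only if $p$ is recurrent for $e_0$. Points over different components of $e_0$ are inequivalent. For a component $K$ of $e_0$, each of the sets $K\times\{0\}$ and $K\times\{1\}$ consists of equivalent points, and there are edges from the second set to the first. They form a single component if $(p,0)\mathrel{e}(p,1)$ for some $p\in K$, and two components otherwise. Consequently $h_2^*\le2h_1^*$, and the inequality is strict if and only if
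\begin{equation}\label{eq:loop}
(p,0)\mathrel{e}(p,1)\quad\text{for some }p\in R.
\end{equation}
If \eqref{eq:loop} holds, a run can reach $p$ at time $t_1$ and return to $p$ through an accepting transition on each window $w[t_m,t_{m+1})$ with $m\geq 1$. So $w$ is accepted. Conversely, an accepting run is in the same state $p\in R$ at infinitely many times $t_m$, and it takes an accepting transition between two of them. This gives \eqref{eq:loop}.

\textbf{3. Larger families do not have smaller priorities.} If $G\supseteq G_j$, then $h_1(G,R_j)\geq h_1^*$ and $h_2(G,R_j)\geq h_2^*$. If the first inequality is strict, then $\pi(G,R_j)\geq2h_1^*+2>p^*$. If it is an equality, then $\pi(G,R_j)\geq2h_1^*$, which suffices when $p^*$ is even. When $p^*$ is odd, we also have $h_2(G,R_j)\geq h_2^*=2h_1(G,R_j)$, and thus $\pi(G,R_j)=p^*$.
\end{proof}

\section{Correctness proof for the membership test}\label{app:member}

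Fix a collision $(x,y)$ at time $j$ with origin $i$, and let $E$ and $E_t$ be as in Section~\ref{sec:look}. We treat the two directions of movement separately.

\begin{lemma}\label{lem:forward}
Let $t$ be alive and $t\le s\le j$. At time $s$, the set $E_t\cdot w[t,s)$ collapses if and only if $s=j$.
\end{lemma}

\begin{proof}
At time $j$ the set is $E$, which collapses because $(x,y)$ is a collision. If it collapsed at a time $s<j$, its halves would be equal from time $s+1$ on. But at time $j$ they are $x$ and $y$, and $x\neq y$.
\end{proof}

\begin{lemma}\label{lem:rewind}
Let $0\le t\le s\le j$, let $H:=E_t\cdot w[t,s)$, and let $q\in H\setminus\bigl(E_{t-1}\cdot w[t-1,s)\bigr)$. Started at time $s$ with $D=H$, the call $\textsc{rewind}(q)$ stops at time $t$ with $D=E_t$.
\end{lemma}

\begin{proof}
When the procedure is at time $r$, it has $D=H/w[r,s)$ and $K=\pre_{w[r,s)}(\{q\})$. With $u:=w[r-1,s)$, its loop condition is $(H/u)\cap\pre_u(\{q\})\neq\emptyset$, which is equivalent to $q\in(H/u)\cdot u$.

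If $r>t$, then $H$ is the image under $u$ of $E_t\cdot w[t,r-1)$. By \eqref{eq:image} we get $(H/u)\cdot u=H\ni q$, and the head moves left. If $r=t$, then $D=H/w[t,s)=E_t$ by \eqref{eq:closed}, and hence $H/u=E_{t-1}$. By assumption $q\notin E_{t-1}\cdot u$, so the procedure stops.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
We show that each iteration of the outer loop of \textsc{locate} begins at an alive time $t$ with $D=E_t$. This is true initially, for $t=j$. Consider such an iteration. It first computes $D'=E_{t-1}\cdot w(t-1)\subseteq E_t$. If $D'=D$, then $t-1$ is alive, and the iteration ends at time $t-1$ with $D=E_{t-1}$.

Otherwise the inner loop is reached. At each time $s$ during this loop,
\[
D=E_t\cdot w[t,s),\qquad D'=E_{t-1}\cdot w[t-1,s),\qquad D'\subsetneq D.
\]
The inclusion stays strict because the head moves only if the two images differ. By Lemma~\ref{lem:forward}, the loop stops at some time $s\le j$. The point $q$ then exists and satisfies the hypothesis of Lemma~\ref{lem:rewind}. There are two cases.

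\begin{itemize}
\item If $D$ does not collapse, then $s<j$ and $D\cdot w(s)=D'\cdot w(s)$. Hence $E_{t-1}\cdot w[t-1,j)=E_t\cdot w[t,j)=E$, so $t-1$ is alive. By Lemma~\ref{lem:rewind}, the head returns to time $t$ with $D=E_t$. The iteration ends at time $t-1$ with $D=E_{t-1}$.
\item If $D$ collapses, then $s=j$ and $D=E$. Since $D'\neq E$, the time $t-1$ is not alive, and so $t=i$. The procedure returns a point $q\in E\setminus\bigl(E_{i-1}\cdot w[i-1,j)\bigr)$.
\end{itemize}

Every iteration that does not return decreases $t$, and alive times are non-negative. So \textsc{locate} terminates, and it does so in the second case.

By Lemma~\ref{lem:rewind} with $t=i$ and $s=j$, step~2 of the test ends at time $i$ with $D=E_i$ and $Z=z/w[i,j+1)$. By Lemma~\ref{lem:forward}, step~3 ends at time $j$. Step~4 thus checks whether $\bigl(z/w[i,j+1)\bigr)\cdot w[i,j+1)=z$. By \eqref{eq:image}, this holds if and only if $z\in\Img(i,j+1)$.

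The head never moves to the right of time $j$. The registers hold $x,y,z,q,D,D',K$ and $Z$, which take $\mc O(|V|+\log\ell)$ bits in total.
\end{proof}

\section{Correctness proof for generalized Rabin automata}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Both $|G|$ and success of $(G,R)$ can be computed by a constant number of nested loops over clauses, layers and sets, using membership tests. By Lemma~\ref{lem:member} this takes $\mc O(n+\log\ell)$ bits, which gives the bound on the number of states.

As in Section~\ref{sec:windows}, no letter acts injectively on $X$. Let $j_0$ and $G_j$ be given by Lemma~\ref{lem:stable}, and let $\rho:=|G_{j_0}|$. From time $j_0$ on, a view is either $G_{j+1}$, with priority $2\rho$ or $2\rho+1$, or a larger family, with priority at least $2\rho+2$. The first case occurs infinitely often. It therefore suffices to show that $(G_j,R_j)$ is successful for all large $j$ if $w$ is accepted, and for no $j\geq j_0$ otherwise.

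In each layer, \eqref{eq:proj} holds for the transitions outside the set $N$ of its clause. In particular, if $C\in G_j$ has projection $T$, then $\widehat T\in G_j$ in the same layer.

\textbf{1. Success is preserved from $j\geq j_0$ to $j+1$.} Let a clause and a set $S$ witness success at time $j$. Let $S'\subseteq R_{j+1}$ be the set of $w(j)$-successors of $S$ by transitions outside $N$, and fix a layer of the clause. Then $\widehat{S'}=\widehat S\cdot w(j)\in G_{j+1}$. It is non-empty because $w(j)$ is injective on $G_j$, which contains both $\widehat S$ and $\emptyset$. Let $C'\in G_{j+1}$ have projection $S'$. Write $C'=C\cdot w(j)$ with $C\in G_j$, and let $T:=\proj(C)$. Then $\widehat T\in G_j$ and $\widehat T\cdot w(j)=\widehat{S'}$, so $T=S$ by injectivity. Hence $C=\widehat S$ and $C'=\widehat{S'}$.

\medskip
By Ramsey's theorem, choose times $j_0\le t_0<t_1<\cdots$ such that in each layer $c$, all windows $w[t_k,t_m)$ with $k<m$ induce the same idempotent relation $e_c$. By Lemma~\ref{lem:stable}(b), for large $m$ the family $G_{t_m}$ consists of the fixed sets of the relations $e_c$, each in its layer. By step~1, it remains to show that $w$ is accepted if and only if $(G_{t_m},R_{t_m})$ is successful for some such $m$.

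\textbf{2. From an accepting run to success.} Let the run satisfy the clause $(N;Y_1,\dots,Y_g)$. It is in one state $p$ at infinitely many times $t_m$. Choose two of them, $t_k<t_m$, such that $m$ is large and the run avoids $N$ and uses every $Y_l$ between them. Then $(p,0)\mathrel{e_c}(p,1)$ in every layer $c$ of the clause. Let $S$ be the set of states reachable from $p$ on $w[t_k,t_m)$ without $N$. Then $p\in S\subseteq R_{t_m}$, and $\widehat S=\{(p,1)\}\cdot e_c$ is a fixed set. Any fixed set with projection $S$ contains $(p,0)$ or $(p,1)$. In both cases it contains $(p,1)$, and hence all of $\widehat S$. So $S$ witnesses success at time $t_m$.

\textbf{3. From success to an accepting run.} Let $(N;Y_1,\dots,Y_g)$ and $S$ witness success at time $t_m$, with $m$ large. In each layer $c$ of the clause, $\widehat S$ is fixed by $e_c$. So $(S\times\{0\})\cdot e_c$ is a fixed set with projection $S$, and therefore equals $\widehat S$. This means that for every $l$ and every $k\geq m$, each state of $S$ is reached from some state of $S$ by a path on $w[t_k,t_{k+1})$ that avoids $N$ and uses $Y_l$.

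Let $l$ cycle through $1,\dots,g$ as $k$ increases. Choosing such paths backwards gives arbitrarily long concatenations that start in $S$ at time $t_m$. By König's lemma there is an infinite one. It avoids $N$ and uses every $Y_l$ infinitely often. Since $S\subseteq R_{t_m}$, it extends to an accepting run on $w$.
\end{proof}

\end{document}
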